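\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cardinality of zero-dimensional preimages]
{A compact space with no zero-dimensional preimage of the same cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a $\sigma$-closed forcing over a model of CH we construct a compact Hausdorff space $K$ of cardinality $\omega_2$ such that every zero-dimensional compact space which maps continuously onto $K$ contains $\beta\N$ and has cardinality at least $2^{\omega_2}$. This gives a consistent negative answer to van Douwen's question whether every compact space is a continuous image of a zero-dimensional compact space of the same cardinality. The gap between the two cardinalities is the largest possible, and $\omega_2$ is the least possible cardinality of a counterexample. For spaces of cardinality $\omega_2$ the question turns out to be independent of ZFC.
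\end{abstract}

\maketitle

\section{Introduction}

All compact spaces below are Hausdorff. By a \emph{zero-dimensional preimage} of a compact space $K$ we mean a zero-dimensional compact space $L$ which admits a continuous mapping onto $K$. The cardinality and the weight of $K$ are denoted by $|K|$ and $w(K)$, and $\beta\N$ is the \v Cech--Stone compactification of the natural numbers.

Every compact space has a zero-dimensional preimage, and one would like to choose it no bigger than the space itself. Depending on how size is measured, this leads to statements such as the following:
\begin{itemize}
\item Every compact space has a zero-dimensional preimage of the same weight.
\item Every first countable compact space has a first countable zero-dimensional preimage.
\item Every compact space has a zero-dimensional preimage of the same cardinality.
\end{itemize}
The first is a classical theorem of P. S. Alexandroff (see 3.2.2 of \cite{engelking}). The second was proved under CH by A. V. Ivanov \cite{ivanov}, and V. V. Tkachuk \cite{tkachuk} found a simpler proof. Whether the third is true is a question of E. van Douwen, recorded in the note \cite{blaszczyk} of A. B\l aszczyk from 1987, where a partial answer is given.

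The answer is of course positive for infinite spaces which are finite-to-one images of zero-dimensional compact spaces. These include the finite-dimensional metrizable compact spaces, by a theorem of Hurewicz, and under CH the finite-dimensional compact $F$-spaces of weight $\cc$, by a result of K. P. Hart and J. van Mill (see \cite{hartvanmill} for both). In general, since $w(K)\leq|K|$ (3.1.21 of \cite{engelking}), Alexandroff's theorem provides a zero-dimensional preimage of cardinality at most $2^{|K|}$. We are not aware of any earlier counterexample to the third statement, even a consistent one. We show that the statement may fail, and that the trivial bound $2^{|K|}$ may be attained:

\begin{theorem}\label{main}
Assume CH and let $\lambda$ be an infinite cardinal with $\lambda^{\omega_2}=\lambda$. There is a $\sigma$-closed forcing with the $\omega_2$-chain condition which forces CH, $2^{\omega_1}=2^{\omega_2}=\lambda$ and the following. There is a compact space $K$ of cardinality $\omega_2$ such that every zero-dimensional preimage $L$ of $K$ contains a copy of $\beta\N$. In particular, $|L|\geq 2^{|K|}$ for every such $L$.
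\end{theorem}
\begin{proof}
We use the forcing $\PP$ of Definition \ref{forcing}. It is $\sigma$-closed by Lemma \ref{limit} and has the $\omega_2$-chain condition by Lemma \ref{amalgamation}. It adds functions $g_\alpha:\omega_1\rightarrow[0,1]$ for $\alpha<\lambda$, and we let $K$ be the closure in $[0,1]^{\omega_2}$ of the set of points $(g_\alpha(\nu))_{\alpha<\omega_2}$, where $\nu<\omega_1$. Proposition \ref{size} gives the cardinal arithmetic and $|K|=\omega_2$. By Proposition \ref{mainprop} the functions $g_\alpha$, $\alpha<\omega_2$, satisfy the hypothesis of Lemma \ref{betaN}, so every zero-dimensional preimage $L$ of $K$ contains $\beta\N$. Hence $|L|\geq 2^{\cc}=2^{\omega_1}=2^{\omega_2}$.
\end{proof}

\begin{corollary}
Every compact space of cardinality at most $\omega_1$ has a zero-dimensional preimage of the same cardinality. The corresponding statement for compact spaces of cardinality $\omega_2$ is independent of ZFC.
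\end{corollary}
\begin{proof}
If $|K|\leq\omega_1$, then either $|K|<\cc$ or $|K|=\cc=2^{<\cc}$. The same alternative holds for $|K|=\omega_2$ under MA and the negation of CH. In both cases Proposition \ref{continuum} applies. For the consistency of the failure apply Theorem \ref{main} with $\lambda=\omega_3$ in a model of GCH.
\end{proof}

The example also concerns properties other than cardinality. By a result of S. P. Franklin \cite{franklin}, compact spaces of cardinality less than $2^{\omega_1}$ are sequentially compact. So $K$ is sequentially compact, while none of its zero-dimensional preimages is. Also, by a theorem of W. Holszty\'nski \cite{holsztynski}, if the Banach space $C(K)$ embeds linearly and isometrically into $C(L)$, then a closed subset of $L$ maps continuously onto $K$. Thus every zero-dimensional compact $L$ with this property contains $\beta\N$.

The construction rests on the fact that a zero-dimensional preimage has to round each $g_\alpha$ to a two-valued function (Section 2). A perturbation which tends to zero does not affect the limits of a function along nonprincipal ultrafilters, so many such perturbations can be allowed while $K$ stays small (Section 3). However, they may affect the rounding. In Section 4 we show that every way of rounding a generic function has a threshold near which such perturbations produce all possible sequences of zeros and ones.

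The forcing combines features of Stewart's forcing for a Kurepa tree (see \cite{jechtrees}) and of Hechler's forcing for an almost disjoint family \cite{hechler}. A threshold which stabilizes along $\omega_1$ is familiar from Dowker's zero-dimensional space that is not strongly zero-dimensional \cite{dowker}. In the last step we pass to a $\Delta$-system of supports and combine coordinates outside its root. This standard technique was applied to clopen sets in zero-dimensional preimages by C. Brech and P. Koszmider (Proposition 2.4 of \cite{brechkoszmider}), who used it to exclude uncountable well-ordered chains.

Our counterexample is a consistent one, and we do not know whether ZFC alone yields a counterexample of some larger cardinality. Nor do we know the answer to van Douwen's question under GCH, or whether there can be a counterexample of cardinality $\cc$ when $2^{<\cc}>\cc$.

Our references are \cite{engelking} for topology and \cite{kunen} for forcing; $q\leq p$ means that $q$ is stronger than $p$. We put $\N=\{0,1,\dots\}$ and $\cc=2^\omega$. The restriction of $f$ to $X$ is written $f|X$ and $1_X$ is the characteristic function of $X$. For $f,g:\omega_1\rightarrow[0,1]$ we let $\supp f=\{\nu: f(\nu)>0\}$, and $f=^*g$ means that $f$ and $g$ differ at finitely many points. By $c_0(\omega_1)$ we denote the set of real functions $f$ on $\omega_1$ such that $\{\nu:|f(\nu)|\geq\varepsilon\}$ is finite for each $\varepsilon>0$.

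\section{Zero-dimensional preimages and roundings}

We begin with the positive result used in the introduction. The argument is of the kind found in \cite{tkachuk} and we claim no novelty for it.

\begin{proposition}\label{continuum}
Let $K$ be compact. If $|K|<\cc$, then $K$ is zero-dimensional. If $|K|=\cc$, then $K$ has a zero-dimensional preimage of cardinality at most $2^{<\cc}$.
\end{proposition}
\begin{proof}
If $|K|<\cc$, then every continuous $f:K\rightarrow[0,1]$ omits a value in $(0,1)$, so disjoint closed sets are separated by clopen sets.

Now let $K=\{x_\xi:\xi<\cc\}$. Fix continuous functions $f_\xi:K\rightarrow[0,1]$, for $\xi<\cc$, such that any two distinct points are sent to $0$ and $1$ by one of them. Choose $t_\xi\in(0,1)\setminus\{f_\xi(x_\eta):\eta\leq\xi\}$. Let $L$ consist of all $(x,y)\in K\times\{0,1\}^{\cc}$ such that for each $\xi<\cc$
\[y(\xi)=0\Rightarrow f_\xi(x)\leq t_\xi\qquad\text{and}\qquad y(\xi)=1\Rightarrow f_\xi(x)\geq t_\xi.\]
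Then $L$ is closed and projects onto $K$. Its projection into $\{0,1\}^{\cc}$ is one-to-one, so $L$ is zero-dimensional. If $(x_\eta,y)\in L$, then $y(\xi)$ is determined by $x_\eta$ for all $\xi\geq\eta$. So the fiber over $x_\eta$ has at most $2^{|\eta|}$ points and $|L|\leq 2^{<\cc}$.
\end{proof}

\begin{definition}
A set $A\subseteq\omega_1$ is a rounding of $g:\omega_1\rightarrow[0,1]$ if
\[\{\nu:g(\nu)\geq 2/3\}\subseteq A\subseteq\{\nu:g(\nu)>1/3\}.\]
\end{definition}

\begin{lemma}\label{betaN}
Let $g_\alpha:\omega_1\rightarrow[0,1]$ for $\alpha<\omega_2$, let $x_\nu=(g_\alpha(\nu))_{\alpha<\omega_2}$ and let $K$ be the closure of $\{x_\nu:\nu<\omega_1\}$ in $[0,1]^{\omega_2}$. Suppose that for every choice of roundings $A_\alpha$ of $g_\alpha$ there is a countably infinite $N\subseteq\omega_1$ such that
\[\{A_\alpha\cap N:\alpha<\omega_2\}=\wp(N).\]
Then every zero-dimensional preimage of $K$ contains a copy of $\beta\N$.
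\end{lemma}
\begin{proof}
Let $\pi:L\rightarrow K$ be a continuous surjection, where $L$ is compact and zero-dimensional. For each $\alpha<\omega_2$ there is a clopen $C_\alpha\subseteq L$ with
\[\{y:\pi(y)(\alpha)\geq2/3\}\subseteq C_\alpha\subseteq\{y:\pi(y)(\alpha)>1/3\}.\]
Pick $y_\nu\in L$ with $\pi(y_\nu)=x_\nu$. Then $A_\alpha=\{\nu:y_\nu\in C_\alpha\}$ is a rounding of $g_\alpha$. Take $N$ as in the hypothesis and extend $\nu\mapsto y_\nu$ to a continuous $\psi:\beta N\rightarrow L$, where $N$ is discrete. For distinct ultrafilters $\UU,\UU'$ on $N$ there is $\alpha$ with $A_\alpha\cap N\in\UU$ and $N\setminus A_\alpha\in\UU'$. Then $\psi(\UU)\in C_\alpha$ and $\psi(\UU')\notin C_\alpha$. So $\psi$ is one-to-one and hence an embedding.
\end{proof}

\section{Generic functions with few limits}

For $\delta<\omega_1$ let $I_\delta$ be the set of all $f:\omega_1\rightarrow[0,1]$ with $\supp f\subseteq\delta$. It is compact and metrizable in the product topology. For $\EE\subseteq I_\delta$ put
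\[[\EE]_\delta=\{f\in I_\delta: f=^*g\text{ for some }g\in\EE\}.\]

\begin{definition}
A closed set $E\subseteq I_\delta$ is a fan if there is $\varphi\in I_\delta$, called its center, such that
\[(f-\varphi)(g-\varphi)\in c_0(\omega_1)\quad\text{for all distinct }f,g\in E.\]
A set $\FF\subseteq I_\delta$ is $\delta$-small if $\FF=[\EE]_\delta$ for some $\EE\subseteq I_\delta$ which is a countable union of fans and contains the zero function.
\end{definition}

Singletons are fans, and a fan in $I_\delta$ is a fan in $I_{\delta'}$ for all $\delta'\geq\delta$. As $I_\delta$ has at most $\cc$ closed subsets, there are at most $\cc$ many $\delta$-small sets.

\begin{lemma}\label{fewlimits}
Let $\FF$ be $\delta$-small. There are at most $\cc$ functions on $\FF$ of the form $f\mapsto\lim_\UU f$, where $\UU$ is an ultrafilter on $\omega_1$ with $\delta\in\UU$.
\end{lemma}
\begin{proof}
Only countably many such ultrafilters are principal, so consider a nonprincipal $\UU$. Write $\FF=[\bigcup_{n\in\N}E_n]_\delta$, where $E_n$ is a fan with center $\varphi_n$. Finite modifications do not affect limits along $\UU$, so the function in question is determined by its restrictions to the sets $E_n$. For distinct $f,g\in E_n$ we have
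\[(\lim\nolimits_\UU f-\lim\nolimits_\UU\varphi_n)(\lim\nolimits_\UU g-\lim\nolimits_\UU\varphi_n)=0.\]
So the restriction to $E_n$ is constant apart from at most one point. This leaves at most $\cc$ possibilities for each $n$, and $\cc^\omega=\cc$.
\end{proof}

For the rest of the paper the ground model $V$ satisfies CH and $\lambda$ is an infinite cardinal with $\lambda^{\omega_2}=\lambda$. In particular $\lambda>\omega_2$.

\begin{definition}\label{forcing}
The forcing $\PP$ consists of all $p=(\delta_p,a_p,(f^p_\alpha)_{\alpha\in a_p},\FF_p)$ such that $\delta_p<\omega_1$, $a_p\subseteq\lambda$ is countable, $\FF_p$ is $\delta_p$-small and $f_\alpha^p\in\FF_p$ for all $\alpha\in a_p$. We put $q\leq p$ if
\begin{enumerate}[\rm(P1)]
\item $\delta_p\leq\delta_q$ and $a_p\subseteq a_q$;
\item $f^q_\alpha 1_{\delta_p}=f^p_\alpha$ for all $\alpha\in a_p$;
\item $\FF_p\subseteq\FF_q$, and $f1_{\delta_p}\in\FF_p$ for all $f\in\FF_q$;
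\item $\supp f^q_\alpha\cap\supp f^q_\beta\subseteq\delta_p$ for all distinct $\alpha,\beta\in a_p$.
\end{enumerate}
\end{definition}

This relation is clearly reflexive and transitive.

\begin{lemma}\label{step}
If $p\in\PP$, $\alpha<\lambda$, $\delta_p\leq\nu<\omega_1$ and $c\in[0,1]$, then there is $q\leq p$ with $\delta_q=\nu+1$, $\alpha\in a_q$ and $f^q_\alpha(\nu)=c$.
\end{lemma}
\begin{proof}
We may assume that $\alpha\in a_p$, adding it with the zero function if necessary. Put $a_q=a_p$, $\FF_q=[\FF_p]_{\nu+1}$, $f^q_\alpha=f^p_\alpha+c1_{\{\nu\}}$ and $f^q_\beta=f^p_\beta$ for $\beta\neq\alpha$.
\end{proof}

The next lemma says that $\PP$ is $\sigma$-closed and that an additional fan may be inserted at a limit.

\begin{lemma}\label{limit}
Let $(p_n)_{n\in\N}$ be decreasing in $\PP$. Put $\delta=\sup_n\delta_{p_n}$ and $a=\bigcup_n a_{p_n}$, and for $\alpha\in a$ let $f_\alpha\in I_\delta$ be the pointwise limit of the functions $f_\alpha^{p_n}$. Let $E\subseteq I_\delta$ be a fan such that $f1_{\delta_{p_n}}\in\FF_{p_n}$ for all $f\in E$ and $n\in\N$. Then there is $\FF\supseteq E$ such that $(\delta,a,(f_\alpha)_{\alpha\in a},\FF)$ is a condition below every $p_n$. In particular, $\PP$ is $\sigma$-closed.
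\end{lemma}
\begin{proof}
Let $\EE=E\cup\{f_\alpha:\alpha\in a\}\cup\bigcup_m\FF_{p_m}$. Then $\FF=[\EE]_\delta$ is $\delta$-small, and (P1), (P2), (P4) and the first part of (P3) are clear. As $\FF_{p_n}$ is closed under finite modifications within $I_{\delta_{p_n}}$, it remains to see that $f1_{\delta_{p_n}}\in\FF_{p_n}$ for $f\in\EE$. For $f\in E$ this is assumed. For $f\in\FF_{p_m}$ it follows from the first part of (P3) if $m\leq n$ and from the second part if $m>n$. Finally, $f_\alpha1_{\delta_{p_n}}=f^{p_m}_\alpha1_{\delta_{p_n}}$ for large $m$, so the previous case applies to $f_\alpha$. For the last assertion take $E=\{0\}$.
\end{proof}

For $p\in\PP$ and $R\subseteq a_p$ let $p|R=(\delta_p,R,(f^p_\alpha)_{\alpha\in R},\FF_p)$. Note that $p\leq p|R$. By CH, for each countable $R\subseteq\lambda$ there are only $\omega_1$ conditions $q$ with $a_q=R$.

\begin{lemma}\label{amalgamation}
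If $r,s\in\PP$, $R=a_r\cap a_s$ and $r\leq s|R$, then $r$ and $s$ are compatible. Consequently, $\PP$ has the $\omega_2$-chain condition.
\end{lemma}
\begin{proof}
Let $q$ have $\delta_q=\delta_r$, $\FF_q=\FF_r$ and $a_q=a_r\cup a_s$, with $f^q_\alpha=f^r_\alpha$ for $\alpha\in a_r$ and $f^q_\alpha=f^s_\alpha$ for $\alpha\in a_s\setminus R$. It is a condition because $\FF_s\subseteq\FF_r$, and clearly $q\leq r$. Moreover $q\leq s$, because $r\leq s|R$ and the supports of the functions $f^q_\alpha$ for $\alpha\in a_s\setminus R$ are contained in $\delta_s$.

Given $\omega_2$ conditions, CH and the $\Delta$-system lemma for countable sets (II.1.6 of \cite{kunen}) yield $\omega_2$ of them whose sets $a_p$ form a $\Delta$-system with a root $R$. Two of these have the same restriction to $R$, and so are compatible.
\end{proof}

It follows that $\PP$ preserves cardinals and adds no countable sequences of elements of $V$. Let $G\subseteq\PP$ be generic over $V$. By Lemma \ref{step} and (P2), for each $\alpha<\lambda$ there is a unique $g_\alpha:\omega_1\rightarrow[0,1]$ such that $g_\alpha1_{\delta_p}=f^p_\alpha$ whenever $p\in G$ and $\alpha\in a_p$. Its canonical name is denoted by $\dot g_\alpha$.

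\begin{proposition}\label{size}
In $V[G]$ we have CH and $2^{\omega_1}=2^{\omega_2}=\lambda$, and the closure $K$ of $\{(g_\alpha(\nu))_{\alpha<\omega_2}:\nu<\omega_1\}$ in $[0,1]^{\omega_2}$ has cardinality $\omega_2$.
\end{proposition}
\begin{proof}
CH holds as no reals are added. By Lemma \ref{step} each $g_\alpha$ takes the value $1$ uncountably many times, and by (P4) the set $\supp g_\alpha\cap\supp g_\beta$ is countable for $\alpha\neq\beta$. So the supports are distinct and $2^{\omega_1}\geq\lambda$. In $V$ we have $|\PP|=\lambda$, so by the chain condition there are at most $(\lambda^{\omega_1})^{\omega_2}=\lambda$ nice names for subsets of $\omega_2$. Hence $2^{\omega_2}\leq\lambda$ in $V[G]$.

The points of $K$ are exactly the points $x_\UU=(\lim_\UU g_\alpha)_{\alpha<\omega_2}$, where $\UU$ is an ultrafilter on $\omega_1$. Fix $\gamma<\omega_1$ and $p\in G$ with $\delta_p\geq\gamma$. For any $\alpha$ there is $q\in G$ with $q\leq p$ and $\alpha\in a_q$, so $g_\alpha1_{\delta_p}\in\FF_p$ by (P3). The space $I_{\delta_p}$ is the same in $V$ and in $V[G]$, so $\FF_p$ is still $\delta_p$-small. By Lemma \ref{fewlimits}, applied in $V[G]$, there are at most $\cc$ points $x_\UU$ with $\gamma\in\UU$. Thus the ultrafilters containing a countable set contribute at most $\omega_1$ points.

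If $\UU$ contains no countable set, then it contains $\supp g_\alpha$ for at most one $\alpha$, and so $x_\UU$ has at most one nonzero coordinate. There are only $\omega_2$ such points in $[0,1]^{\omega_2}$. Hence $|K|\leq\omega_2$. For each $\alpha<\omega_2$ some such $\UU$ contains $\{\nu:g_\alpha(\nu)=1\}$, and then $x_\UU=1_{\{\alpha\}}$. So $|K|=\omega_2$.
\end{proof}

\section{Roundings of the generic functions}

We work in $V$. Until the end of the proof of Lemma \ref{patterns} we fix $p\in\PP$, $\alpha\in a_p$ and a name $\dot A$ such that
\[p\forces\text{``$\dot A$ is a rounding of $\dot g_\alpha$''}.\]
For $q\leq p$ we abbreviate $f^q_\alpha$ to $h_q$.

\begin{definition}
A change of $q\leq p$ is a function $u$ from a finite, possibly empty, subset of $\supp h_q\setminus\delta_p$ into $(0,1]$. By $q[u]$ we denote the result of replacing $h_q(\nu)$ with $u(\nu)$ for all $\nu\in\dom u$, leaving the rest of $q$ as it is.
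\end{definition}

Since $\FF_q$ is closed under finite modifications within $I_{\delta_q}$, $q[u]$ is a condition. Its functions have the same supports as those of $q$. So $q[u]\leq p$, and $q[u]$ has the same changes as $q$. If $u$ and $v$ have disjoint domains, then $q[u][v]=q[u\cup v]$.

\begin{lemma}\label{changes} Let $q\leq p$.
\begin{enumerate}[\rm(a)]
\item If $r\leq q$ and $u$ is a change of $r$, then $r[u]\leq q[u|\delta_q]$. In particular, $r[u]\leq q[u]$ if $u$ is a change of $q$, and $r[u]\leq q$ if $\dom u\cap\delta_q=\emptyset$.
\item If $u$ is a change of $q$ and $s\leq q[u]$, then $s=r[u]$ for some $r\leq q$.
\item If $U$ is a finite set of changes of $q$ and $\nu<\omega_1$, then there is $r\leq q$ such that $r[u]$ decides ``$\nu\in\dot A$'' for each $u\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), requirement (P2) is clear, and the other requirements are not affected by changes. For (b) let $u'=h_q|\dom u$ and $r=s[u']$. Then $r\leq q[u][u']=q$ by (a), and $r[u]=s$. For (c) treat the elements of $U$ one at a time, using (b) to obtain a decision and (a) to keep the earlier ones.
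\end{proof}

For $q\leq p$ and a nonempty finite set $U$ of changes of $q$ define
\[\tau(q,U)=\sup\{h_r(\nu): r\leq q,\ \delta_q\leq\nu<\delta_r,\ r[u]\forces\nu\notin\dot A\text{ for all }u\in U\}.\]
So $\tau(q,U)$ measures how large a later value can be while it is rounded down under all the changes from $U$ at once. If $r\leq q$, $\delta_q\leq\nu<\delta_r$ and $u\in U$, then $r[u]\leq p$ and $r[u]$ forces $\dot g_\alpha(\nu)=h_r(\nu)$. Hence all elements of the above set are less than $2/3$, and by Lemma \ref{step} one of them is $1/3$. So $1/3\leq\tau(q,U)\leq 2/3$.

\begin{lemma}\label{threshold}
There are $p_0\leq p$ and $t\in[1/3,2/3]$ such that for every $q\leq p_0$:
\begin{enumerate}[\rm(a)]
\item $\tau(q,U)\geq t$ for every nonempty finite set $U$ of changes of $q$ with domains disjoint from $\delta_{p_0}$;
\item for every $\varepsilon>0$ there are $s\leq q$ and a nonempty finite set $U$ of changes of $s$, with domains disjoint from $\delta_q$, such that $\tau(s,U)<t+\varepsilon$.
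\end{enumerate}
\end{lemma}
\begin{proof}
For $q\leq p$ let $\tau(q)$ be the infimum of $\tau(s,U)$ over all $s\leq q$ and all nonempty finite sets $U$ of changes of $s$ with domains disjoint from $\delta_q$. If $q'\leq q$, then every pair $(s,U)$ allowed for $q'$ is allowed for $q$, so $\tau(q')\geq\tau(q)$.

There is $p_0\leq p$ such that $\tau(q)=\tau(p_0)$ for all $q\leq p_0$. Otherwise, as $\PP$ is $\sigma$-closed, we could build a decreasing sequence of conditions of length $\omega_1$ along which the real numbers $\tau(q)$ strictly increase, which is impossible. Put $t=\tau(p_0)$. Then (a) follows from $\tau(p_0)=t$ and (b) from $\tau(q)=t$.
\end{proof}

Fix such $p_0$ and $t$, and let $\varepsilon_n=2^{-n-2}$. Note that $0<t-\varepsilon_n<t+\varepsilon_n<1$.

\begin{lemma}\label{fusion}
There are conditions $p_0\geq p_1\geq\dots$, ordinals $\nu_n\in[\delta_{p_n},\delta_{p_{n+1}})$ and, for $\sigma\in\{0,1\}^n$, changes $v_\sigma$ of $p_n$ and $u_\sigma$ of $p_{n+1}$, such that $v_\emptyset=\emptyset$ and for all $n\in\N$:
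\begin{enumerate}[\rm(i)]
\item the sets $\dom u_\sigma$, for $\sigma\in\{0,1\}^n$, are pairwise disjoint subsets of $[\delta_{p_n},\nu_n)$;
\item $v_{\sigma^\frown0}=v_\sigma$ and $v_{\sigma^\frown1}=v_\sigma\cup u_\sigma\cup\{(\nu_n,t+\varepsilon_n)\}$ for $\sigma\in\{0,1\}^n$;
\item $|h_{p_{n+1}}(\nu_n)-t|<\varepsilon_n$;
\item $p_{n+1}[v_{\sigma^\frown0}]\forces\nu_n\notin\dot A$ and $p_{n+1}[v_{\sigma^\frown1}]\forces\nu_n\in\dot A$ for $\sigma\in\{0,1\}^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we have $p_n$ and $v_\sigma$ for $\sigma\in\{0,1\}^n$. By (i) and (ii) the domains of these changes are disjoint from $\delta_{p_0}$.

First we extend $p_n$ successively, once for each $\sigma\in\{0,1\}^n$. Let $r'\leq p_n$ be the condition reached when the turn of $\sigma$ comes. Then $r'[v_\sigma]\leq p_0$. Applying Lemma \ref{threshold}(b) to $r'[v_\sigma]$, and then Lemma \ref{changes}(b), we get $r_\sigma\leq r'$ and a nonempty finite set $U_\sigma$ of changes of $r_\sigma$, with domains in $[\delta_{r'},\delta_{r_\sigma})$, such that
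\[\tau(r_\sigma[v_\sigma],U_\sigma)<t+\varepsilon_n.\]
We continue from $r_\sigma$. Let $r$ be the condition obtained at the end. The intervals used for distinct $\sigma$'s are disjoint subsets of $[\delta_{p_n},\delta_r)$. We claim the following:
\begin{itemize}
\item[$(*)$] If $q\leq r$, $\delta_r\leq\nu<\delta_q$ and $h_q(\nu)\geq t+\varepsilon_n$, then for every $\sigma\in\{0,1\}^n$ there is $u\in U_\sigma$ such that $q[v_\sigma\cup u]$ does not force $\nu\notin\dot A$.
\end{itemize}
Indeed, $q[v_\sigma]\leq r_\sigma[v_\sigma]$ and $h_{q[v_\sigma]}(\nu)=h_q(\nu)$. If there were no such $u$, then $q[v_\sigma]$ and $\nu$ would show that $\tau(r_\sigma[v_\sigma],U_\sigma)\geq t+\varepsilon_n$.

Next consider the finite set of changes of $r$
\[U=\{v_\sigma:\sigma\in\{0,1\}^n\}\cup\{v_\sigma\cup u:\sigma\in\{0,1\}^n,\ u\in U_\sigma\}.\]
By Lemma \ref{threshold}(a) we have $\tau(r,U)\geq t$. So there are $q\leq r$ and $\nu_n\in[\delta_r,\delta_q)$ such that $h_q(\nu_n)>t-\varepsilon_n$ and $q[v]\forces\nu_n\notin\dot A$ for all $v\in U$. By $(*)$ we also have $h_q(\nu_n)<t+\varepsilon_n$. Thus any $p_{n+1}\leq q$ will satisfy (iii) and the first half of (iv).

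Finally, as $h_q(\nu_n)>0$, the function $w=\{(\nu_n,t+\varepsilon_n)\}$ is a change of $q$. By Lemma \ref{changes}(c) there is $p_{n+1}\leq q$ such that $p_{n+1}[v\cup w]$ decides ``$\nu_n\in\dot A$'' for each $v\in U$. We have $p_{n+1}[w]\leq r$, so $(*)$ applies to $p_{n+1}[w]$ and $\nu_n$. For each $\sigma$ it gives $u_\sigma\in U_\sigma$ such that $p_{n+1}[v_\sigma\cup u_\sigma\cup w]$ does not force $\nu_n\notin\dot A$, and therefore forces $\nu_n\in\dot A$. These $u_\sigma$'s satisfy (i), and defining $v_{\sigma^\frown0}$ and $v_{\sigma^\frown1}$ by (ii) we obtain (iv).
\end{proof}

The changes $u_\sigma$ may alter the values by a large amount, but their domains are disjoint. The points $\nu_n$ are shared by all branches, but the alterations there tend to zero. This is exactly what the definition of a fan permits.

\begin{lemma}\label{patterns}
There are a countably infinite $N\subseteq\omega_1$, a countable $a\subseteq\lambda$ with $\alpha\in a$, and conditions $s_B\leq p$ for $B\subseteq N$, such that $a_{s_B}=a$, the restriction $s_B|(a\setminus\{\alpha\})$ does not depend on $B$, and
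\[s_B\forces\dot A\cap N=B.\]
\end{lemma}
\begin{proof}
Take the objects from Lemma \ref{fusion}. Let $\delta$, $a$ and $(f_\beta)_{\beta\in a}$ be obtained from $(p_n)_{n\in\N}$ as in Lemma \ref{limit}, and put $\varphi=f_\alpha$. For $z\in\{0,1\}^\N$ let $v_z=\bigcup_n v_{z|n}$, and let $\varphi_z\in I_\delta$ agree with $v_z$ on $\dom v_z$ and with $\varphi$ elsewhere. Then $\supp\varphi_z=\supp\varphi$. By (i) and (ii) we have $v_z|\delta_{p_n}=v_{z|n}$, so
\begin{equation}\label{truncation}
\varphi_z1_{\delta_{p_n}}=h_{p_n[v_{z|n}]}\in\FF_{p_n}\quad\text{for all }n\in\N.
\end{equation}

We check that $E=\{\varphi_z:z\in\{0,1\}^\N\}$ is a fan with center $\varphi$. By \eqref{truncation} the mapping $z\mapsto\varphi_z$ is continuous, so $E$ is closed. Let $z|m\neq z'|m$ and $d=(\varphi_z-\varphi)(\varphi_{z'}-\varphi)$. Below $\delta_{p_m}$ the function $d$ is nonzero at only finitely many points. For $n\geq m$, a point of $[\delta_{p_n},\delta_{p_{n+1}})$ at which $d$ is nonzero belongs to
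\[(\dom u_{z|n}\cup\{\nu_n\})\cap(\dom u_{z'|n}\cup\{\nu_n\}),\]
which is $\{\nu_n\}$ by (i). By (ii) and (iii) we have $|d(\nu_n)|\leq4\varepsilon_n^2$. So $d\in c_0(\omega_1)$.

By \eqref{truncation} and Lemma \ref{limit} there is a condition $s=(\delta,a,(f_\beta)_{\beta\in a},\FF)$ below every $p_n$ with $E\subseteq\FF$. Let $N=\{\nu_n:n\in\N\}$. Given $B\subseteq N$, take $z\in\{0,1\}^\N$ with $B=\{\nu_n:z(n)=1\}$ and let $s_B$ be the condition obtained from $s$ by replacing $f_\alpha$ with $\varphi_z$. Then $s_B\leq p_n[v_{z|n}]\leq p$ for all $n$. Indeed, (P2) for $\alpha$ is \eqref{truncation}, and the other requirements follow from $s\leq p_n$ since no support has been altered. Now (iv) gives $s_B\forces\dot A\cap N=B$.
\end{proof}

\begin{proposition}\label{mainprop}
In $V[G]$, if $A_\alpha$ is a rounding of $g_\alpha$ for each $\alpha<\omega_2$, then there is a countably infinite $N\subseteq\omega_1$ such that $\{A_\alpha\cap N:\alpha<\omega_2\}=\wp(N)$.
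\end{proposition}
\begin{proof}
Let $(\dot A_\alpha)_{\alpha<\omega_2}$ be names and let $p$ be any condition forcing that $\dot A_\alpha$ is a rounding of $\dot g_\alpha$ for all $\alpha<\omega_2$. It is enough to find $q\leq p$ which forces the conclusion.

For each $\alpha<\omega_2$ extend $p$ by Lemma \ref{step} to a condition involving $\alpha$, and apply Lemma \ref{patterns} to this condition and $\dot A_\alpha$. We obtain sets $N^\alpha$ and $a^\alpha\supseteq a_p\cup\{\alpha\}$ and conditions $s^\alpha_B\leq p$ for $B\subseteq N^\alpha$. By CH and the $\Delta$-system lemma there are $S\subseteq\omega_2$ of cardinality $\omega_2$ and a countable $R$ such that $a^\alpha\cap a^\beta=R$ for all distinct $\alpha,\beta\in S$. We may assume that $S\cap R=\emptyset$. Then for $\alpha\in S$ the condition $q^\alpha=s^\alpha_B|R$ does not depend on $B$. There are only $\omega_1$ possibilities for the pair $(N^\alpha,q^\alpha)$, so we may also assume that it is the same pair $(N,q)$ for all $\alpha\in S$. As $a_p\subseteq R$ and $s^\alpha_B\leq p$, we have $q\leq p$.

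Let $B\subseteq N$ be in $V$ and let $r\leq q$. The sets $a^\alpha\setminus R$ for $\alpha\in S$ are pairwise disjoint and $a_r$ is countable, so there is $\alpha\in S$ with $a^\alpha\cap a_r=R$. Since $r\leq q=s^\alpha_B|R$, Lemma \ref{amalgamation} provides a common extension of $r$ and $s^\alpha_B$, and this extension forces $\dot A_\alpha\cap N=B$. As $r\leq q$ was arbitrary, $q$ forces that $B=\dot A_\alpha\cap N$ for some $\alpha<\omega_2$. Since $\PP$ adds no new subsets of $N$, the condition $q$ forces $\{\dot A_\alpha\cap N:\alpha<\omega_2\}=\wp(N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blaszczyk} A. B\l aszczyk, \emph{A note on zero-dimensional preimages of compact spaces}, Acta Univ. Carolin. Math. Phys. \textbf{28} (1987), no. 2, 5--7.

\bibitem{brechkoszmider} C. Brech and P. Koszmider, \emph{An isometrically universal Banach space induced by a non-universal Boolean algebra}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2029--2036.

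\bibitem{dowker} C. H. Dowker, \emph{Local dimension of normal spaces}, Quart. J. Math. Oxford Ser. (2) \textbf{6} (1955), 101--120.

\bibitem{engelking} R. Engelking, \emph{General topology}, second ed., Heldermann, Berlin, 1989.

\bibitem{franklin} S. P. Franklin, \emph{On two questions of Moore and Mrowka}, Proc. Amer. Math. Soc. \textbf{21} (1969), 597--599.

\bibitem{hartvanmill} K. P. Hart and J. van Mill, \emph{Covering dimension and finite-to-one maps}, Topology Appl. \textbf{158} (2011), 2512--2519; arXiv:0910.4107.

\bibitem{hechler} S. H. Hechler, \emph{Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families}, General Topology and Appl. \textbf{2} (1972), 139--149.

\bibitem{holsztynski} W. Holszty\'nski, \emph{Continuous mappings induced by isometries of spaces of continuous functions}, Studia Math. \textbf{26} (1966), 133--136.

\bibitem{ivanov} A. V. Ivanov, \emph{On zero-dimensional pre-images of compact Hausdorff spaces with the first axiom of countability}, Russian Math. Surveys \textbf{35} (1980), no. 6, 95--96.

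\bibitem{jechtrees} T. Jech, \emph{Trees}, J. Symbolic Logic \textbf{36} (1971), 1--14.

\bibitem{kunen} K. Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{tkachuk} V. V. Tkachuk, \emph{A new way to find compact zero-dimensional first countable preimages of first countable compact spaces}, Comment. Math. Univ. Carolin. \textbf{29} (1988), no. 1, 73--78.

\end{thebibliography}

\end{document}
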